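\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Universality in Wishart ensembles: The law of the whole matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N\times N$ sample covariance matrices formed from $M$ real or complex non-Gaussian samples with an arbitrary population covariance. We show that the law of the entire matrix is universal in total variation, with $N$ proportional to $M$. If the entries are sub-Gaussian and have a Gaussian component, and $N/M$ is below an explicit constant, then two entry distributions with the same first six moments give matrices at distance $O(M^{-1/2})$. For smooth densities without a Gaussian component, the same holds when $N\leq M^{1-\epsilon}$. In the real case we obtain a necessary and sufficient condition on the moments, and we show that universality breaks down when $N/M$ is large. As a consequence, every limit law for Wishart matrices extends to these data when the six moments are Gaussian, and for identity covariance the full matrix of eigenvectors is close to Haar measure in total variation. The same method proves, in an explicit range of parameters, the conjectured universality of the mutual information in the denoising of a sample covariance matrix of extensive rank.
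\end{abstract}

\section{Introduction}
Let $\F=\R$ or $\mathbb{C}$, and let $\beta=1$ or $2$ accordingly. Let $X$ be an $M\times N$ matrix whose entries are independent with a common centered law $\mu$ on $\F$. Given a positive definite $N\times N$ matrix $\Sigma_N$, the sample covariance matrix is
\begin{equation}\label{eq:BN}
B_N=\frac{1}{M}\Sigma_N^{\frac12}S_N\Sigma_N^{\frac12},\qquad S_N=X^{\dag}X.
\end{equation}
We write $\gamma$ for the standard Gaussian law on $\F$, normalized by $\E|g|^2=1$. For $\mu=\gamma$ and $M\geq N$, the matrix $B_N$ has the Wishart density \cite{Muir}
\begin{equation}\label{eq:wishart}
\mathcal{P}(B_N)=\frac{1}{Z}\left(\det B_N\right)^{\frac{\beta}{2}(M-N+1)-1}e^{-\frac{\beta M}{2}\tr\left(\Sigma_N^{-1}B_N\right)}.
\end{equation}
This formula underlies the exact theory of sample covariance matrices. For instance, Mo \cite{Mo} derived from it the sine and Airy limits for complex data when $\Sigma_N$ has two distinct eigenvalues and the limiting spectrum has two cuts. For other laws $\mu$ there is no such formula, and the Gaussian results have been extended one statistic at a time.

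In this paper we ask whether (\ref{eq:wishart}) itself is universal. For two laws $\mu$ and $\nu$, let $d_{M,N}(\mu,\nu)$ be the total variation distance between the corresponding laws of $B_N$,
\begin{equation}\label{eq:dist}
d_{M,N}(\mu,\nu)=\sup_{\mathcal{E}}\left|\mathbb{P}_{\mu}(B_N\in\mathcal{E})-\mathbb{P}_{\nu}(B_N\in\mathcal{E})\right|.
\end{equation}
The map $S_N\mapsto B_N$ is a bijection, so this distance does not depend on $\Sigma_N$.

Some smoothness of $\mu$ is needed, since $d_{M,N}(\mu,\gamma)=1$ if $\mu$ is discrete. We call a law on $\F$ \emph{$\sigma$-sub-Gaussian} if
\[
\E\, e^{\re(uy)}\leq e^{\sigma^2|u|^2/2},\qquad u\in\F.
\]
Such a law is centered. For $\sigma,t>0$, let $\D(\sigma,t)$ be the class of laws of
\begin{equation}\label{eq:class}
x=y+\sqrt{t}\,g,
\end{equation}
where $y$ is $\sigma$-sub-Gaussian and $g$ is independent of $y$ with law $\gamma$. Thus $y$ may be any bounded centered variable, observed with Gaussian noise. Throughout the paper we put
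\[
K=\sigma^2/t.
\]
The moments of order $k$ are the numbers $\E\, x^a\bar{x}^b$ with $a+b=k$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $m\geq1$, and let $\mu,\nu\in\D(\sigma,t)$ have the same moments up to order $2m$. If
\begin{equation}\label{eq:ratio}
M-N\geq 48K^2N,
\end{equation}
then, with a constant $C_m$ that depends only on $m$,
\begin{equation}\label{eq:main}
d_{M,N}(\mu,\nu)\leq C_m\,M\sqrt{N}\left(\frac{K^2}{M-N}\right)^{\frac{m+1}{2}}.
\end{equation}
\end{theorem}

For fixed $K$, the right hand side is $O(\sqrt{N}M^{(1-m)/2})$. Four moments therefore suffice when $N=o(M)$. Six moments give the bound $O(M^{-1/2})$ in the whole range (\ref{eq:ratio}), which includes $N$ proportional to $M$. The Gaussian component can be removed at the cost of an arbitrarily small power of $M$.

\begin{theorem}\label{thm:smooth}
Let $\mu$ and $\nu$ be centered, with finite moments of all orders and the same moments up to order $6$. Suppose that each has a smooth density $f$ such that
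\begin{equation}\label{eq:smooth}
|\partial^{\alpha}f(x)|\leq C_{\alpha}(1+|x|)^{C_{\alpha}}f(x)
\end{equation}
for every multi-index $\alpha$. Then for each $\epsilon>0$ there is a constant $C$ such that $d_{M,N}(\mu,\nu)\leq CM^{-1/2}$ whenever $N\leq M^{1-\epsilon}$.
\end{theorem}

Taking $\nu=\gamma$, we obtain the following.

\begin{corollary}\label{cor:wishart}
Let $\mu$ have the same moments as $\gamma$ up to order $6$, and let $\mu$, $M$, $N$ satisfy the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:smooth}. Then $X$ can be coupled with a standard Gaussian matrix so that, outside an event of probability $O(M^{-1/2})$, the two sample covariance matrices are equal for every $\Sigma_N$. In particular:
\begin{enumerate}
\item Every limit in distribution for a function of a Wishart matrix holds for the same function of $B_N$.
\item Every test based on $B_N$ has the same power function as for Gaussian data, up to $O(M^{-1/2})$ uniformly in the test and in $\Sigma_N$.
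\item Let $\Sigma_N=I$, and let $U$ be the matrix of eigenvectors of $B_N$, with independent uniform signs or phases on its columns. Then $U$ is within $O(M^{-1/2})$ in total variation of a Haar matrix, jointly with the eigenvalues and independently of them.
\end{enumerate}
\end{corollary}

The first item covers the limiting point processes and the Tracy--Widom law of \cite{Mo}, as well as the Pearcey process at the transition between one and two cuts \cite{HHN2}. It requires no regularity of the spectrum of $\Sigma_N$, and it is not restricted to spectral statistics.

We next show that the hypotheses of Theorem \ref{thm:main} are of the right kind. For real laws, write $m_k=\E\,x^k$. The universality classes are then described by four numbers.

\begin{theorem}\label{thm:iff}
Let $\F=\R$, and let $\mu,\nu\in\D(\sigma,t)$ have variance $1$. Suppose that $M\to\infty$ and $N/M\to c$, with $0<c<(1+48K^2)^{-1}$. Then $d_{M,N}(\mu,\nu)\to0$ if and only if the quantities
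\begin{equation}\label{eq:inv}
m_3^2,\qquad m_4,\qquad m_3m_5,\qquad m_6
\end{equation}
are the same for $\mu$ and $\nu$. In particular, $d_{M,N}(\mu,\gamma)\to0$ if and only if $m_3=0$, $m_4=3$ and $m_6=15$.
\end{theorem}

An upper bound on $N/M$ is also necessary, however many moments are matched, and it must depend on the law.

\begin{theorem}\label{thm:phase}
Let $\F=\R$ and $M\to\infty$.
\begin{enumerate}
\item For every $\mu\neq\gamma$ there is a constant $C$ such that $d_{M,N}(\mu,\gamma)\to1$ if $N\geq CM$.
\item For every $c\in(0,1)$ and $m\geq1$ there is a law $\mu$ of the form (\ref{eq:class}), with the same moments as $\gamma$ up to order $2m$, such that $d_{M,N}(\mu,\gamma)\to1$ if $N/M\to c$.
\end{enumerate}
\end{theorem}

Thus, for a non-Gaussian $\mu\in\D(\sigma,t)$ with six Gaussian moments, the law of $B_N$ passes from being asymptotically Wishart to being asymptotically singular to it as $N/M$ increases.

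Our last result needs only two moments and allows discrete entries. Let $\F=\R$, and suppose that we observe
\begin{equation}\label{eq:denoise}
H_{\lambda}=\sqrt{\lambda}\,T+Z,\qquad T=\frac{1}{\sqrt{N}}X^{\dag}X,
\end{equation}
where $Z$ is an independent real symmetric matrix with density proportional to $e^{-\tr Z^2/4}$. Let $I_{\mu}(\lambda)$ be the mutual information between $X$ and $H_{\lambda}$, and let $\hat{T}_{\mu,\lambda}(H_{\lambda})$ be the posterior mean of $T$. We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm.

\begin{theorem}\label{thm:denoise}
Let $\mu$ have mean $0$ and variance $1$, let $\lambda>0$, and let $M\leq\alpha N$ for a fixed $\alpha$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\mu$ is $\sigma$-sub-Gaussian and $\lambda\sigma^2<1$.
\item[(b)] $\mu\in\D(\sigma,t)$ and (\ref{eq:ratio}) holds, with no restriction on $\lambda$.
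\end{enumerate}
Then there is a constant $C=C(\mu,\lambda,\alpha,\sigma,t)$ such that, for large $N$,
\begin{gather}
\left|I_{\mu}(\lambda)-I_{\gamma}(\lambda)\right|\leq CN^{\frac74}\log N,\label{eq:MI}\\
\int_0^{\lambda}\E_{\mu}\left|\hat{T}_{\gamma,s}(H_s)-\hat{T}_{\mu,s}(H_s)\right|^2ds\leq CN^{\frac74}\log N.\label{eq:risk}
\end{gather}
\end{theorem}

When $M$ is proportional to $N$, the natural scale of both the information and the quadratic risk is $N^2$. The integrand in (\ref{eq:risk}) is the excess risk of $\hat{T}_{\gamma,s}$ over the Bayes estimator. By orthogonal equivariance, $\hat{T}_{\gamma,s}$ keeps the eigenvectors of $H_s$ and changes only its eigenvalues. So, on average over the signal strength, no estimator can improve on eigenvalue shrinkage to leading order by using the law of the entries. For $\pm1$ entries this holds for all $\lambda<1$ and every ratio $M/N$.

\begin{remark}
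We do not locate the transition in $N/M$, and the constant $48$ is not optimal. We do not know whether Theorem \ref{thm:smooth} holds for $N$ a small multiple of $M$. We also do not claim that the range of parameters in Theorem \ref{thm:denoise} is the largest possible.
\end{remark}

For general $\Sigma_N$, edge limits for Gaussian data were obtained in \cite{El,Mo,HHN1,LS}. They were extended to non-Gaussian data in \cite{LS,KY}, and recently to samples with dependent coordinates in \cite{CL}. For $\Sigma_N=I$, local statistics were treated by Ben Arous and P\'ech\'e \cite{BP} for complex entries with a Gaussian component, following Johansson \cite{Joh}, and by Tao and Vu \cite{TV} through their four moment theorem. The question of how close the eigenvector matrix is to Haar measure goes back to Silverstein \cite{Sil}; see \cite{BKYY} for later results. These theorems need fewer moments than ours and no smallness of $N/M$, but each concerns particular statistics, such as a few eigenvalues or a few projections of eigenvectors.

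The closest results on the whole matrix compare it with a Gaussian Wigner matrix. A normalized Wishart matrix is close to the Gaussian orthogonal ensemble in total variation when $M\gg N^3$, and not when $M\ll N^3$ \cite{JL,BDER}. Bubeck and Ganguly \cite{BG} extended this to log-concave entries, for the off-diagonal part and up to logarithms. Ch\'etelat and Wells \cite{CW} described the Wishart law at intermediate scales. To our knowledge, universality in total variation was known only in the range $M\gg N^3$. Theorems \ref{thm:main} and \ref{thm:phase} show that the correct range is linear in $N$.

For the model (\ref{eq:denoise}), the mutual information is known for general laws when $M$ is fixed \cite{LM} or grows slowly \cite{BKR}. For $M$ proportional to $N$ it is known in the Gaussian case, through the Harish-Chandra--Itzykson--Zuber integral \cite{MKMZ,PBM}, and the corresponding shrinkage estimator is that of \cite{BABP}. Barbier, Camilli, Ko and Okajima \cite{BCKO} conjectured that the Gaussian answer remains valid for other laws in a ``denoising phase''; see also Semerjian \cite{Sem}. Theorem \ref{thm:denoise} proves that such a phase exists. We know of no earlier proof.

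The proofs use no local laws. We replace the samples one at a time, as in Lindeberg's method. The Gaussian components of the other samples always contain a Wishart matrix with $M-N-1$ degrees of freedom, by the classical decomposition of the noncentral Wishart law \cite[Chapter 10]{Muir}. This matrix hides the sample being replaced, in a uniformly random direction. We estimate how well it is hidden by the truncated second moment method developed for spiked models \cite{MRZ,BMVVX,PWBM}; a related computation appears in non-Gaussian component analysis \cite{DH}. The new points are the combination of these devices, and the estimate of a difference of two mixtures to an accuracy that can be summed over all $M$ samples.

\section{Gaussian mixtures and the replacement of one sample}\label{se:one}

This section contains the estimate on which all our upper bounds rest. We say that two centered laws \emph{match at level $m$} if they have the same moments up to order $2m$. When $\F=\R$ and $m=3$, we also use this term if both third moments vanish and the moments of orders $2$, $4$ and $6$ agree. Two laws in $\D(\sigma,t)$ match at level $m$ if and only if the laws of their components $y$ in (\ref{eq:class}) do, as one sees by expanding the moments of $y+\sqrt{t}g$.

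For $y,y'\in\F^N$ we write $\langle y,y'\rangle=\sum_i\bar{y}_iy_i'$.

\subsection{A second moment estimate}

\begin{lemma}\label{le:second}
Fix $m\geq1$, $0<\epsilon\leq1$ and $A\geq1$. Let $\mu_0$ and $\nu_0$ be $1$-sub-Gaussian laws that match at level $m$, and let $w$ be their second absolute moment. Let $R\geq(w+\epsilon)N$. Let $u$ be a random variable in $\F$ with the same law as $-u$, such that
\begin{equation}\label{eq:uhyp}
\E\, e^{(1+\epsilon)R|u|^2/2}\leq A.
\end{equation}
Let $\tau$ be the restriction of $\mu_0^{\otimes N}-\nu_0^{\otimes N}$ to the ball $\mathcal{B}=\{|y|^2\leq R\}$, and put
\[
\Gamma(u)=\iint e^{\re\left(u\langle y,y'\rangle\right)}d\tau(y)d\tau(y').
\]
Then
\begin{equation}\label{eq:second}
\E\,\Gamma(u)\leq CNR^{-m-1},
\end{equation}
and each product measure gives mass at most $e^{-\kappa R}$ to the complement of $\mathcal{B}$. The constants $C,\kappa>0$ depend only on $m$, $\epsilon$ and $A$.
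\end{lemma}

\begin{proof}
Note that $w\leq2$, $N\leq R/\epsilon$ and $R\geq\epsilon$. In particular, a term $Ce^{-\kappa R}$ can be absorbed in the right hand side of (\ref{eq:second}).

Let $y$ have either of the two product laws. Since $|y_1|^2$ has an exponential tail with absolute constants, there are absolute constants $\theta_0,C_0>0$ such that
\[
\log\E\, e^{\theta|y_1|^2}\leq\theta w+C_0\theta^2,\qquad 0\leq\theta\leq\theta_0.
\]
Let $\theta_1=\min(\theta_0,\epsilon/2C_0)$. Then
\begin{equation}\label{eq:mgf}
\log\E\, e^{\theta|y_1|^2}\leq\theta\left(w+\frac{\epsilon}{2}\right),\qquad 0\leq\theta\leq\theta_1.
\end{equation}
It follows that $\E\, e^{\theta_1|y|^2}\leq e^{\theta_1R(1-\epsilon/6)}$. With $\delta=\min(\theta_0,\sqrt{\theta_1\epsilon/6})$, Markov's inequality gives
\begin{equation}\label{eq:tail}
\E\left[e^{\delta^2|y|^2/2};\,y\notin\mathcal{B}\right]\leq e^{-\theta_1\epsilon R/12}.
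\end{equation}
This proves the last assertion of the lemma. If $y'$ is independent of $y$ and has either product law, then
\begin{equation}\label{eq:cond}
\E\left[e^{\re\left(u\langle y,y'\rangle\right)}\,\middle|\,y,u\right]\leq e^{|u|^2|y|^2/2},
\end{equation}
and the same holds with $y$ and $y'$ exchanged.

\emph{Large values of $u$.} By (\ref{eq:cond}) we have $|\Gamma(u)|\leq4e^{R|u|^2/2}$. By (\ref{eq:uhyp}), the event $|u|>\delta$ therefore contributes at most $4Ae^{-\epsilon\delta^2R/2}$ to $\E\,\Gamma(u)$.

\emph{Small values of $u$.} Let $|u|\leq\delta$. By (\ref{eq:tail}) and (\ref{eq:cond}), we may drop the restriction to $\mathcal{B}$ with an error $O(e^{-\kappa R})$. The integrals then factorize, and $\Gamma(u)$ is replaced by
\begin{equation}\label{eq:four}
e^{Na_{\mu\mu}(u)}-e^{Na_{\mu\nu}(u)}-e^{Na_{\nu\mu}(u)}+e^{Na_{\nu\nu}(u)}.
\end{equation}
Here $a_{\mu\nu}(u)=\log\E\, e^{\re(u\bar{y}_1y_1')}$ for independent $y_1\sim\mu_0$ and $y_1'\sim\nu_0$, and the other three functions are defined in the same way.

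By (\ref{eq:mgf}) and (\ref{eq:cond}), each of the four functions $a$ satisfies
\begin{equation}\label{eq:abound}
0\leq Na(u)\leq R|u|^2/2,\qquad|u|\leq\delta.
\end{equation}
Since $|\bar{y}_1y_1'|\leq(|y_1|^2+|y_1'|^2)/2$ and $\delta\leq\theta_0$, the derivatives of any fixed order of $a$ are bounded on $|u|\leq\delta$ by absolute constants.

Let $a$ and $a+d$ be two of the four functions. Suppose first that the moments agree up to order $2m$. Then the two functions have the same Taylor polynomial of degree $2m$, and it has no linear term. Hence
\begin{equation}\label{eq:taylor}
\begin{gathered}
d(u)=O(|u|^{2m+1}),\qquad d(u)+d(-u)=O(|u|^{2m+2}),\\
a(u)-a(-u)=O(|u|^3).
\end{gathered}
\end{equation}
By Taylor's formula and (\ref{eq:abound}),
\[
e^{N(a+d)}-e^{Na}=Nd\,e^{Na}+O\left(N^2d^2e^{R|u|^2/2}\right).
\]
Since $u$ is symmetric, we may average the first term over $\pm u$. For this we use
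\[
d(u)e^{Na(u)}+d(-u)e^{Na(-u)}=\left(d(u)+d(-u)\right)e^{Na(u)}+d(-u)\left(e^{Na(-u)}-e^{Na(u)}\right).
\]
Together with (\ref{eq:abound}) and (\ref{eq:taylor}), this gives
\begin{equation}\label{eq:three}
\begin{split}
&\left|\E\left[e^{N(a+d)}-e^{Na};\,|u|\leq\delta\right]\right|\\
&\qquad\leq C\,\E\left[\left(N|u|^{2m+2}+N^2|u|^{2m+4}+N^2|u|^{4m+2}\right)e^{R|u|^2/2}\right].
\end{split}
\end{equation}
From (\ref{eq:uhyp}) we have $\E\left[|u|^pe^{R|u|^2/2}\right]\leq C_pR^{-p/2}$. As $N\leq R/\epsilon$ and $m\geq1$, the right hand side of (\ref{eq:three}) is at most $CNR^{-m-1}$. The expression (\ref{eq:four}) is a sum of two such differences, so (\ref{eq:second}) follows.

Finally, suppose that $\F=\R$, that the third moments vanish, and that the moments of orders $2$, $4$ and $6$ agree. The four products $y_1y_1'$ then have vanishing first and third cumulants, and the same cumulants of orders $2$, $4$ and $6$. In place of (\ref{eq:taylor}) we have
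\[
d(u)=O(|u|^5),\qquad d(u)+d(-u)=O(u^8),\qquad a(u)-a(-u)=O(|u|^5).
\]
The polynomial in (\ref{eq:three}) becomes $Nu^8+N^2u^{10}$. This gives the bound $CNR^{-4}$, which is (\ref{eq:second}) with $m=3$.
\end{proof}

We now turn the lemma into a comparison of two Gaussian mixtures.

\begin{proposition}\label{pro:mix}
Keep the hypotheses of Lemma \ref{le:second}. Let $\mathcal{Z}$ be a standard Gaussian vector in a real Euclidean space with inner product $(\cdot,\cdot)$. Let $\omega$ be an auxiliary random variable and $\omega'$ an independent copy. Suppose that $s(y,\omega)$ takes values in this space and satisfies
\begin{equation}\label{eq:kernel}
\E\, e^{\left(s(y,\omega),\,s(y',\omega')\right)}=\E\, e^{\re\left(u\langle y,y'\rangle\right)},\qquad y,y'\in\F^N.
\end{equation}
Consider the two laws of $\mathcal{Z}+s(y,\omega)$, where $\mathcal{Z}$, $\omega$, $y$ are independent and $y$ has law $\mu_0^{\otimes N}$ or $\nu_0^{\otimes N}$. Their total variation distance is at most $C\sqrt{N}R^{-(m+1)/2}$, where $C$ depends only on $m$, $\epsilon$ and $A$.
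\end{proposition}

\begin{proof}
The density of $\mathcal{Z}+s$ with respect to the law of $\mathcal{Z}$ is $L_s(z)=e^{(s,z)-(s,s)/2}$, and $\E\, L_s(\mathcal{Z})L_{s'}(\mathcal{Z})=e^{(s,s')}$. The event $y\notin\mathcal{B}$ contributes at most $e^{-\kappa R}$ to the distance. The remaining part of the difference of the two laws has density
\[
\ell=\int\E_{\omega}L_{s(y,\omega)}\,d\tau(y).
\]
By (\ref{eq:kernel}) and the Cauchy--Schwarz inequality,
\[
\left(\E|\ell(\mathcal{Z})|\right)^2\leq\E\,\ell(\mathcal{Z})^2=\E\,\Gamma(u).
\]
The claim follows from Lemma \ref{le:second}.
\end{proof}

\subsection{The Wishart matrix that hides a sample}

\begin{proposition}\label{pro:row}
Let $X$ and $X'$ be $M\times N$ matrices with independent entries, all of whose laws lie in $\D(\sigma,t)$. Suppose that their first $M-1$ rows have the same law. Suppose that the entries of their last rows have laws $\mu$ and $\nu$ respectively, and that these match at level $m$. If (\ref{eq:ratio}) holds, then
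\[
\TV\left(X^{\dag}X,\,X'^{\dag}X'\right)\leq C_m\sqrt{N}\left(\frac{K^2}{M-N}\right)^{\frac{m+1}{2}}.
\]
\end{proposition}

\begin{proof}
Put $n=M-N$. Write the first $M-1$ rows of $X$ as $Y+\sqrt{t}\,G$, where $G$ is a standard Gaussian matrix independent of $Y$. Write the last row as $\sigma y+\sqrt{t}\,g$, where $g$ is standard Gaussian and the entries of $y$ are $1$-sub-Gaussian.

The matrix $Y$ has rank at most $N$. By the Gram--Schmidt procedure, there is an orthogonal or unitary matrix $Q$, depending measurably on $Y$, such that the last $n-1$ rows of $QY$ vanish. The matrix $QG$ is again standard Gaussian and independent of $Y$. Thus
\[
Q\left(Y+\sqrt{t}\,G\right)=\begin{pmatrix}Y_1+\sqrt{t}\,G_1\\ \sqrt{t}\,G_2\end{pmatrix},
\]
where $Y_1$ and $G_1$ are $N\times N$, the matrix $G_2$ is $(n-1)\times N$, and $Y_1$, $G_1$, $G_2$ are independent. Consequently
\begin{equation}\label{eq:split}
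X^{\dag}X=\left(Y_1+\sqrt{t}\,G_1\right)^{\dag}\left(Y_1+\sqrt{t}\,G_1\right)+\Xi^{\dag}\Xi,\qquad
\Xi=\begin{pmatrix}\sigma y+\sqrt{t}\,g\\ \sqrt{t}\,G_2\end{pmatrix}.
\end{equation}
The two terms are independent, and the first has the same law for $X$ and for $X'$. It is therefore enough to compare the two laws of $\Xi^{\dag}\Xi$.

The matrix $\Xi^{\dag}\Xi$ does not change if $\Xi$ is multiplied on the left by an independent Haar matrix. So we may replace $\Xi$ by
\[
\sigma\omega y+\sqrt{t}\,G_3,
\]
where $G_3$ is a standard Gaussian $n\times N$ matrix and $\omega$ is an independent uniform unit column vector in $\F^n$.

The matrix $\sqrt{t}\,G_3$ is a standard Gaussian vector for the inner product $(P,P')=\frac{\beta}{t}\re\,\tr(P^{\dag}P')$. Hence (\ref{eq:kernel}) holds for $s(y,\omega)=\sigma\omega y$, with
\[
u=\beta K\rho,\qquad\rho=\omega^{\dag}\omega'.
\]
The variable $\rho$ is symmetric and has the law of a coordinate of $\omega$. A standard Gaussian vector in $\F^n$ is a uniform unit vector times an independent length. By Jensen's inequality, this gives $n^j\E|\rho|^{2j}\leq\E|g_1|^{2j}$ for every $j$, where $g_1\sim\gamma$. Therefore
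\[
\E\, e^{n|\rho|^2/4}\leq\E\, e^{|g_1|^2/4}\leq2.
\]

Take $\epsilon=1$ and $R=n/(16K^2)$. Then $R|u|^2\leq n|\rho|^2/4$, so (\ref{eq:uhyp}) holds with $A=2$. By (\ref{eq:ratio}) we have $R\geq3N\geq(w+1)N$. Proposition \ref{pro:mix} now gives the stated bound.
\end{proof}

\section{Universality of the sample covariance matrix}\label{se:univ}

We can now prove the upper bounds on $d_{M,N}$.

\subsection{Entries with a Gaussian component}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $0\leq k\leq M$, let $X^{(k)}$ have independent entries, with law $\mu$ in the first $k$ rows and law $\nu$ in the others. The matrix $X^{\dag}X$ does not depend on the order of the rows, so Proposition \ref{pro:row} applies to each pair $X^{(k-1)}$, $X^{(k)}$. Adding the $M$ bounds gives (\ref{eq:main}).
\end{proof}

The same argument proves (\ref{eq:main}) whenever $\mu$ and $\nu$ match at level $m$ in the sense of Section \ref{se:one}. We will use this in Section \ref{se:nec}.

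\subsection{Smooth densities}

We approximate a smooth density by one of the form (\ref{eq:class}) with small $t$. This is the reverse heat flow argument of \cite{EPRSY}.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We may assume that $\epsilon<1$ and that $M$ is large. Let $\mathcal{A}=\Delta/(2\beta)$ on $\F=\R^{\beta}$, so that $e^{t\mathcal{A}}$ is convolution with the law of $\sqrt{t}\,g$. Put $\eta=\epsilon/16$ and $t=M^{-\eta}$, and fix an integer $J\geq10/\eta$. For either density $f$, define
\[
h_0=\sum_{k=0}^{J-1}\frac{(-t\mathcal{A})^kf}{k!}.
\]
By (\ref{eq:smooth}), all derivatives of $f$ are integrable against polynomials. Integration by parts shows that $h_0$ has mass $1$ and mean $0$. It also shows that the moments of $h_0$ up to order $6$ are determined by those of $f$, and so are the same for $\mu$ and $\nu$. Moreover,
\[
\frac{d}{ds}\left(e^{s\mathcal{A}}\sum_{k=0}^{J-1}\frac{(-s\mathcal{A})^kf}{k!}\right)=\frac{(-s)^{J-1}}{(J-1)!}\,e^{s\mathcal{A}}\mathcal{A}^Jf,
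\]
and hence
\begin{equation}\label{eq:heat}
\left\|e^{t\mathcal{A}}h_0-f\right\|_{L^1}\leq Ct^J\leq CM^{-10}.
\end{equation}

The function $h_0$ may be negative far from the origin. By (\ref{eq:smooth}) we have $|h_0-f|\leq Ct(1+|x|)^{C}f$. Let $L=M^{\eta'}$, where $0<\eta'\leq\eta/2$ is so small that $h_0\geq f/2$ on $|x|\leq L$ for large $M$. Since all moments of $f$ are finite,
\[
\int_{|x|>L}(1+|x|^6)|h_0|\leq CM^{-10}.
\]
Restrict $h_0$ to $|x|\leq L$. Then restore its moments of orders $0$ to $6$ by adding, on the unit ball, a polynomial of degree at most $6$ with coefficients $O(M^{-10})$. Call the result $h$.

By (\ref{eq:smooth}) and Gronwall's inequality, $f$ is bounded below on the unit ball. So for large $M$, $h$ is a centered probability density supported on $|x|\leq L$. By Hoeffding's lemma it is $L$-sub-Gaussian.

The two densities $e^{t\mathcal{A}}h$ thus lie in $\D(L,t)$ and have the same moments up to order $6$. By (\ref{eq:heat}), they are within $CM^{-10}$ of $\mu$ and $\nu$ in total variation. Here $K=L^2/t\leq M^{2\eta}$, so (\ref{eq:ratio}) holds for large $M$. Theorem \ref{thm:main} with $m=3$ gives
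\[
d_{M,N}(\mu,\nu)\leq CM^{8\eta}\frac{\sqrt{N}}{M}+CNM\cdot M^{-10}\leq CM^{-\frac12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wishart}]
The Gaussian density satisfies (\ref{eq:smooth}). A centered Gaussian law with the covariance of a $\sigma$-sub-Gaussian law is itself $\sigma$-sub-Gaussian. So if $\mu\in\D(\sigma,t)$ has the covariance of $\gamma$, then $\gamma\in\D(\sigma,t)$. In either case we may take $\nu=\gamma$, and we obtain $d_{M,N}(\mu,\gamma)=O(M^{-1/2})$.

Take a maximal coupling of the two matrices $S_N$, and draw each data matrix from its conditional law given $S_N$. This is the required coupling, and the first two items follow. The third holds because for $\Sigma_N=I$ the law (\ref{eq:wishart}) is invariant under conjugation.
\end{proof}

\section{Necessity of the conditions}\label{se:nec}

In this section $\F=\R$. We first determine which moments can be read from the matrix, and then show that all of the law of the entries matters when $N/M$ is large.

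\subsection{The moment conditions}

The following elementary inequality will be used here and in Section \ref{se:info}.

\begin{lemma}\label{le:couple}
Let $P$ and $P'$ be probability measures at total variation distance $\theta\leq\frac12$. For any function $F$ that is square integrable under both,
\[
\left|\E_PF-\E_{P'}F\right|\leq2\sqrt{\theta}\left(\sqrt{\Var_PF}+\sqrt{\Var_{P'}F}\right).
\]
\end{lemma}

\begin{proof}
Couple $W\sim P$ and $W'\sim P'$ so that $\mathbb{P}(W\neq W')=\theta$. Let $b=\E F(W)-\E F(W')$. Then
\[
b=\E\left[\left(F(W)-\E F(W)\right)-\left(F(W')-\E F(W')\right);\,W\neq W'\right]+\theta b.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose that the quantities (\ref{eq:inv}) agree. Replacing $X$ by $-X$ does not change $S_N$, so we may assume that $m_3$ is the same for $\mu$ and $\nu$. If $m_3\neq0$, then all moments up to order $6$ agree. If $m_3=0$, then the laws match at level $3$ in the second sense of Section \ref{se:one}. In both cases (\ref{eq:main}) holds with $m=3$ for large $M$, and $d_{M,N}(\mu,\nu)\to0$.

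Conversely, suppose that $d_{M,N}(\mu,\nu)\to0$. Let $\xi_1,\ldots,\xi_N\in\R^M$ be the columns of $X$, which are independent. The normalized entries of $S_N$ are
\[
D_i=\frac{|\xi_i|^2-M}{\sqrt{M}},\qquad O_{ij}=\frac{\langle\xi_i,\xi_j\rangle}{\sqrt{M}}\quad(i\neq j).
\]
They are bounded in every $L^p$. We use four statistics:
\[
F_1=\sum_iD_i^2,\quad F_2=\sum_iD_i^3,\quad F_3=\sum_{i\neq j}O_{ij}^3,\quad F_4=\sum_{i\neq j}D_iO_{ij}^3.
\]

The first two are sums of independent terms, so their variances are $O(N)$. Their means are
\[
\E F_1=N(m_4-1),\qquad\E F_2=\frac{N}{\sqrt{M}}(m_6-3m_4+2).
\]
By Lemma \ref{le:couple}, the means under $\mu$ and $\nu$ differ by $o(\sqrt{N})$. Since $N/M\to c>0$, first $m_4$ and then $m_6$ must agree.

For the other two, recall that for a kernel $h=h(\xi_1,\xi_2)$,
\begin{equation}\label{eq:ustat}
\Var\sum_{i\neq j}h(\xi_i,\xi_j)\leq CN^2\,\E h^2+CN^3\,\E\left(\E[h|\xi_1]^2+\E[h|\xi_2]^2\right).
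\end{equation}
Direct expansion gives
\[
\begin{split}
\E\left[O_{12}^3\,\middle|\,\xi_1\right]&=m_3M^{-\frac32}\sum_kx_{k1}^3,\\
\E\left[D_1O_{12}^3\,\middle|\,\xi_1\right]&=m_3M^{-\frac32}D_1\sum_kx_{k1}^3,\\
\E\left[D_1O_{12}^3\,\middle|\,\xi_2\right]&=M^{-2}\Big((m_5-m_3)\sum_kx_{k2}^3+3m_3\sum_{k\neq l}x_{k2}x_{l2}^2\Big).
\end{split}
\]
Each of these is $O(M^{-1/2})$ in $L^2$. By (\ref{eq:ustat}), the variances of $F_3$ and $F_4$ are $O(N^2)$. Taking expectations in the first two identities, we get
\[
\E F_3=\frac{N(N-1)}{\sqrt{M}}m_3^2,\qquad\E F_4=\frac{N(N-1)}{M}m_3(m_5-m_3).
\]
By Lemma \ref{le:couple}, the means under $\mu$ and $\nu$ differ by $o(N)$. Hence $m_3^2$ and then $m_3m_5$ must agree.
\end{proof}

\subsection{The ratio of the dimensions}

We will use two standard bounds \cite{Ver}. A matrix with independent $\sigma$-sub-Gaussian entries satisfies
\begin{equation}\label{eq:norm}
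\mathbb{P}\left(\|X\|>C\sigma\left(\sqrt{M}+\sqrt{N}+s\right)\right)\leq2e^{-s^2},\qquad s\geq0.
\end{equation}
The smallest singular value of a standard Gaussian $M\times N$ matrix is at least $\sqrt{M}-\sqrt{N}-s$ with probability at least $1-2e^{-s^2/2}$.

\begin{proof}[Proof of Theorem \ref{thm:phase}]
\emph{Part 1.} Since $\mu\neq\gamma$, there is a $1$-Lipschitz function $\psi$ with $|\psi|\leq1$ such that $\int\psi\,d\mu-\int\psi\,d\gamma=4\delta>0$. Put
\[
F=\max_{Q\in O(M)}\frac{1}{MN}\sum_{k,i}\psi\left((QX)_{ki}\right).
\]
The matrix $S_N$ determines $X$ up to left multiplication by an element of $O(M)$, so $F$ is a function of $S_N$. Under $\mu$, the choice $Q=I$ shows that $F\geq\int\psi\,d\gamma+3\delta$ with probability tending to $1$.

Under $\gamma$, each $QX$ is standard Gaussian. By Hoeffding's inequality, the average for a fixed $Q$ exceeds $\int\psi\,d\gamma+\delta$ with probability at most $e^{-\delta^2MN/2}$. The group $O(M)$ has a $\frac{\delta}{2}$-net in operator norm with at most $(C/\delta)^{M^2}$ points. On the event $|X|\leq2\sqrt{MN}$, passing from $Q$ to the nearest point of the net changes the average by at most $\delta$. If $N/M$ exceeds a constant depending on $\delta$, the union bound gives $F\leq\int\psi\,d\gamma+2\delta$ with probability tending to $1$.

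\emph{Part 2.} Let $q$ have the law of the Gauss--Hermite quadrature rule with $m+1$ nodes. It has the moments of $\gamma$ up to order $2m+1$. For $0<t<1$, so does the law $\mu$ of $\sqrt{1-t}\,q+\sqrt{t}\,g$. Write $X=Y+\sqrt{t}\,G$ accordingly. The constants below depend on $c$ and $m$, but not on $t$.

By (\ref{eq:norm}), with probability tending to $1$,
\[
\left|X^{\dag}X-Y^{\dag}Y\right|\leq\left(\|X\|+\|Y\|\right)\sqrt{t}\,|G|\leq C\sqrt{t}\,M\sqrt{N}.
\]
The matrix $Y$ takes at most $(m+1)^{MN}$ values. Let $p=N(N-1)/2$. With probability tending to $1$, the vector $(O_{ij})_{i<j}\in\R^p$ therefore lies in a fixed union $\mathcal{E}$ of $(m+1)^{MN}$ balls of radius $C\sqrt{t}N$. The volume of $\mathcal{E}$ is at most $(m+1)^{MN}(C\sqrt{t})^p$.

Now let $X$ be Gaussian, and let $\kappa=(1-\sqrt{c})^2/2$. With probability tending to $1$ we have $S_N\geq\kappa MI$, and then the same holds for every leading principal block. Given $\xi_1,\ldots,\xi_{j-1}$, the vector $(O_{ij})_{i<j}$ with $j$ fixed is Gaussian, with covariance $M^{-1}$ times the leading block of size $j-1$. When that block is at least $\kappa MI$, its density is at most $(2\pi\kappa)^{-(j-1)/2}$. Integrating over $\xi_N,\xi_{N-1},\ldots$ in turn, we obtain
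\[
\mathbb{P}_{\gamma}\left((O_{ij})_{i<j}\in\mathcal{E}\right)\leq o(1)+(2\pi\kappa)^{-\frac{p}{2}}(m+1)^{MN}\left(C\sqrt{t}\right)^p.
\]
Since $MN/p\to2/c$, this tends to $0$ if $t$ is small enough.
\end{proof}

\section{Universality of the mutual information}\label{se:info}

It remains to prove Theorem \ref{thm:denoise}. With only two matching moments, the errors in total variation can no longer be summed over the samples. However, each replacement changes the entropy by $o(N)$, and this is enough.

For $0\leq k\leq M$, let $H^{(k)}$ be the matrix $H_{\lambda}$ of (\ref{eq:denoise}) when the first $k$ rows of $X$ have entries of law $\mu$ and the others are standard Gaussian. Let $p_k$ be its density. Constants may depend on the parameters listed in the theorem, and $N$ is large.

\begin{lemma}\label{le:step}
Under either hypothesis of Theorem \ref{thm:denoise}, we have $\TV(p_k,p_{k-1})\leq CN^{-1/2}$ for $1\leq k\leq M$.
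\end{lemma}

\begin{proof}
In case (b), this is Proposition \ref{pro:row} with $m=1$. Indeed $K^2/(M-N)\leq1/(48N)$, and adding the independent matrix $Z$ does not increase the distance.

In case (a), the rows other than the $k$th contribute an independent summand, which we may discard. We have $\sigma\geq1$, so $\gamma$ is also $\sigma$-sub-Gaussian. Write the $k$th row as $\sigma y$. Its entries are then $1$-sub-Gaussian with variance $w=\sigma^{-2}$.

The matrix $Z$ is a standard Gaussian vector for the inner product $(P,P')=\frac12\tr(PP')$. The shift $s(y)=\sigma^2\sqrt{\lambda/N}\,y^{\dag}y$ satisfies
\[
e^{(s(y),s(y'))}=e^{\lambda\sigma^4\langle y,y'\rangle^2/(2N)}=\E\, e^{u\langle y,y'\rangle},\qquad u=\sigma^2\sqrt{\lambda/N}\,g,\quad g\sim\gamma.
\]
Since $\lambda\sigma^2<1$, we can choose $\epsilon\in(0,1]$ with $(1+\epsilon)(\sigma^{-2}+\epsilon)\sigma^4\lambda<1$. Then (\ref{eq:uhyp}) holds for $R=(\sigma^{-2}+\epsilon)N$, with $A$ independent of $N$. Proposition \ref{pro:mix} with $m=1$ gives the result.
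\end{proof}

We also need to control the fluctuations of the logarithm of the density.

\begin{lemma}\label{le:var}
Let $r$ be a convex combination of $p_0,\ldots,p_M$, and let $F=\log r$. Then $\Var\,F(H^{(k)})\leq CN^2\log^2N$ for every $k$.
\end{lemma}

\begin{proof}
Up to a constant factor, $r(H)=\E\, e^{-|H-V|^2/4}$, where $V$ is a random matrix of the form $\sqrt{\lambda/N}X^{\dag}X$. We have $|V|\leq\sqrt{\lambda}\|X\|^2$, so by (\ref{eq:norm}) the norm $|V|$ is $O(N)$ in every $L^p$.

The function $F(H)+|H|^2/4$ is the logarithm of a Laplace transform, and so is convex. Hence, for all symmetric $H$ and $P$,
\begin{equation}\label{eq:semi}
F(H)-F(H+P)\leq\left|\tr\left(\nabla F(H)P\right)\right|+\frac{|P|^2}{4}.
\end{equation}

Next we bound the gradient, as in \cite{PW}. The matrix $-2\nabla F(H)$ is the mean of $H-V$ under the law of $V$ reweighted by $e^{-|H-V|^2/4}$. Let $b=|H|+2\E|V|$. Before reweighting, the event $|H-V|\leq b$ has probability at least $\frac12$. After reweighting, the event $|H-V|>s$ therefore has probability at most $2e^{-(s^2-b^2)/4}$. It follows that
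\[
|\nabla F(H)|\leq C\left(|H|+N\right).
\]
In particular, $|\nabla F(H^{(k)})|$ is $O(N)$ in every $L^p$.

Write $H=H^{(k)}$. Since $X$ and $Z$ are independent,
\[
\Var\,F(H)\leq\E\,\Var(F(H)\,|\,X)+\E\,\Var(F(H)\,|\,Z).
\]
By the Gaussian Poincar\'e inequality, the first term is at most $2\E|\nabla F(H)|^2=O(N^2)$. For the second we use the Efron--Stein inequality in its one-sided form \cite[Theorem 3.1]{BLM},
\[
\E\,\Var(F(H)\,|\,Z)\leq\sum_{l,i}\E\left(F(H)-F(H+P_{li})\right)_+^2,
\]
where $P_{li}$ is the change in $H$ when $x_{li}$ is replaced by an independent copy $x_{li}+\delta_{li}$. If $x_l$ denotes the $l$th row of $X$, then
\[
P_{li}=\sqrt{\lambda/N}\left(\delta_{li}\left(e_ix_l+x_l^{\dag}e_i^{\dag}\right)+\delta_{li}^2e_ie_i^{\dag}\right).
\]
Thus $\E|P_{li}|^4\leq C$, and the last term of (\ref{eq:semi}) contributes $O(MN)$ to the sum.

Let $\delta_*=\max_{l,i}|\delta_{li}|$, which is $O(\sqrt{\log N})$ in every $L^p$. We have
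\[
\tr\left(\nabla F\,P_{li}\right)=\sqrt{\lambda/N}\left(2\delta_{li}(X\nabla F)_{li}+\delta_{li}^2(\nabla F)_{ii}\right),
\]
and so
\[
\sum_{l,i}\left(\tr\left(\nabla F\,P_{li}\right)\right)^2\leq\frac{C}{N}\left(\delta_*^2\|X\|^2+\delta_*^4M\right)|\nabla F|^2.
\]
By H\"older's inequality, the expectation of the right hand side is $O(N^2\log^2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:denoise}]
Let $r$ be as in Lemma \ref{le:var}. Lemmas \ref{le:couple}, \ref{le:step} and \ref{le:var} give
\begin{equation}\label{eq:incr}
\left|\int(p_k-p_{k-1})\log r\right|\leq CN^{\frac34}\log N.
\end{equation}
Let $\mathcal{S}(p)=-\int p\log p$ denote the entropy, and let $D(p\|r)$ denote the relative entropy, so that
\[
\mathcal{S}(p)=-\int p\log r-D(p\|r).
\]
Take $r=(p_k+p_{k-1})/2$. Then $D(p_k\|r)$ and $D(p_{k-1}\|r)$ both lie in $[0,\log2]$, and (\ref{eq:incr}) gives $|\mathcal{S}(p_k)-\mathcal{S}(p_{k-1})|\leq CN^{3/4}\log N$. Summing over $k\leq M\leq\alpha N$, we obtain
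\begin{equation}\label{eq:ent}
\left|\mathcal{S}(p_M)-\mathcal{S}(p_0)\right|\leq CN^{\frac74}\log N.
\end{equation}
The mutual information is the entropy of $H_{\lambda}$ minus that of $Z$. This proves (\ref{eq:MI}).

Now take $r=p_0$ in (\ref{eq:incr}) and sum over $k$. Together with (\ref{eq:ent}), this gives
\[
D(p_M\|p_0)=\mathcal{S}(p_0)-\mathcal{S}(p_M)-\int(p_M-p_0)\log p_0\leq CN^{\frac74}\log N.
\]
Finally we use Verd\'u's identity \cite{Verdu}. For two priors with finite second moments, it states that the relative entropy of the two laws of $\sqrt{\lambda}\,T+\mathcal{Z}$, with $\mathcal{Z}$ standard Gaussian, is one half of the integral over $[0,\lambda]$ of the excess quadratic risk of the mismatched posterior mean. The matrix $Z$ has variance $2$ in each direction for the Frobenius norm, so in our normalization the identity reads
\[
D(p_M\|p_0)=\frac14\int_0^{\lambda}\E_{\mu}\left|\hat{T}_{\gamma,s}(H_s)-\hat{T}_{\mu,s}(H_s)\right|^2ds.
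\]
This proves (\ref{eq:risk}).
\end{proof}

\end{document}
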